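\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\le{\leqslant}
\def\ge{\geqslant}
\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}

\begin{document}

\centerline{\Large\bf On Karp's problem and optimal tape merge patterns}
\vspace*{8mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\medskip

We find, for all $T\ge4$ and all $q$, the largest number of sorted runs that can be merged on $T$ tapes in $q$ phases. This answers a question of R.~M.~Karp, recorded as a research problem in \emph{The Art of Computer Programming}. For large $q$ the pattern proposed by Karp is optimal unless $T$ is odd and $q$ is even, and in that case it suffices to change one phase. We also prove that every read-forward merge of $n$ runs of unit length on $p+1$ tapes has volume at least $n\log_pn+\frac12n\log_p\log_pn-O(n)$. Neither of the two main terms can be improved.

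\medskip
\textbf{Bibliography}: 6 titles.

\textbf{Keywords}: merge pattern, polyphase merge, continuant.

\section{Introduction}

Suppose that $n$ sorted files of unit length, called the \emph{initial runs}, have been distributed among $T\ge3$ tapes. A \emph{step} is given by an \emph{output} tape and a nonempty set of other tapes, the \emph{inputs}, each of which carries at least one run. The first run is removed from every input, these runs are merged, and the result is appended to the output. A step with a single input just copies a run. A \emph{merge pattern} is a finite sequence of steps after which one run remains. This is the model of \cite[\S5.4.4]{Knuth}.

A pattern has two classical measures of cost. A \emph{phase} is a nonempty stretch of consecutive steps in which no tape serves both as an input and as an output. We denote by $M(T,q)$ the largest $n$ for which there is a pattern consisting of at most $q$ phases. The \emph{volume} of a pattern is the total length of the runs written in all its steps.

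A pattern is \emph{read-forward} if a tape whose most recent use was as an input can be used as an output only when it is empty. In other words, every tape is written, rewound, and read to the end before it is written again.

For a vector $v$ of $T$ nonnegative integers let $t_1\ge\ldots\ge t_T$ be its entries in decreasing order, and let $s_j=s_j(v)=t_1+\ldots+t_j$. For $1\le k<T$ put
$$
D_kv=(s_k+t_{k+1},\,\ldots,\,s_k+t_T,\,\underbrace{0,\ldots,0}_{k}).
$$
Up to the numbering of the tapes, the distribution $D_kv$ is reduced to $v$ in one phase: make $s_k$ steps with the first $T-k$ tapes as inputs, and write $t_1,\ldots,t_k$ runs on the $k$ empty tapes. Note that
\begin{equation}\label{sums}
s_j(D_kv)=(j'-1)s_k(v)+s_{k+j'}(v),\qquad j'=\min(j,T-k).
\end{equation}
Thus a sequence $k_1,\ldots,k_q$ defines a read-forward pattern with $q$ phases and with the initial distribution
$$
D_{k_q}\cdots D_{k_1}u,\qquad u=(1,0,\ldots,0).
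$$
The term $k_1$ corresponds to the phase performed last. We call the sequence \emph{optimal} if this distribution has $M(T,q)$ runs. The sequence $1,1,\ldots,1$ gives the polyphase merge.

\section{A short history of the problem}

The polyphase merge was introduced by R.~L.~Gilstad \cite{Gilstad} in 1960. The general theory of merge patterns is largely due to R.~M.~Karp and is presented in \cite[\S5.4.4]{Knuth}. Exercise 25 of that section shows that an optimal sequence always exists. It also reports that the optimum is the polyphase merge for $T=3$ and a variant of the balanced merge for $4\le T\le7$. Exercise 26, a research problem posed by Karp, asks whether
\begin{equation}\label{karp}
1,\ \lceil T/2\rceil,\ \lfloor T/2\rfloor,\ \lceil T/2\rceil,\ \lfloor T/2\rfloor,\ \ldots
\end{equation}
is the optimal sequence for all $T\ge4$ and all sufficiently large $q$. We know of no solution in the literature.

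Put $p=T-1$. Since a step has at most $p$ inputs, the volume of any pattern is at least $n\log_pn$. If tapes can be read backward, Karp's preorder merge attains $n\log_pn+O(n)$, see \cite[\S5.4.4]{Knuth}. For read-forward patterns D.~A.~Zave \cite{Zave} obtained the volume $n\log_pn+\frac12n\log_p\log_pn+O(n)$ by a polyphase merge with well placed dummy runs. As far as we know, it has not been decided whether some other read-forward pattern avoids the second term.

We reduce Karp's question to the maximization of a continuant, which we carry out by local replacements. This way of treating extremal continuants goes back to Motzkin and Straus \cite{MS}. The transfer of a unit from one entry to another in Lemma \ref{var} is an analogue of the unit variation used in \cite{DKM} and \cite{Gayf}. The lower bound for the volume rests on a weighted Kraft inequality, together with Doeblin's argument and the usual Fourier estimate of local probabilities. No result of the cited works is used without proof.

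\section{Statement of the main results}

It is immediate from Lemma \ref{red} below that $M(T,1)=T-1$ and $M(T,2)=\lfloor(T+1)^2/4\rfloor-1$. The remaining values are as follows.

\begin{theor}\label{T1}\quad\\
$(\mathbf{i})$ For $T\ge5$ and $t\ge1$,
$$
M(T,2t+1)=\max_{T/2\le c\le T-2}\bigl((c+1)(T-c)-1\bigr)\,c^{\,t}(T-c)^{t-1},
$$
where $c$ is an integer.\\
$(\mathbf{ii})$ For $T\ge5$ and $t\ge2$,
$$
M(T,2t)=\begin{cases}
(m^2+m-1)\,m^{2t-2},&T=2m,\\
(m^2+2m-1)(m^2+m+1)(m^2+m)^{t-2},&T=2m+1.
\end{cases}
$$
$(\mathbf{iii})$ The values $M(4,q)$ for $q=1,\ldots,5$ are $3,5,11,21,41$, and $M(4,q)=5\cdot2^{q-2}$ for $q\ge6$.
\end{theor}

\begin{theor}\label{T2}
Let $T\ge4$ and $q\ge T+2$.\\
$(\mathbf{i})$ If $T$ is even or $q$ is odd, then the first $q$ terms of \eqref{karp} form an optimal sequence.\\
$(\mathbf{ii})$ If $T$ is odd and $q$ is even, they do not. An optimal sequence is obtained by replacing the last term with $\lfloor T/2\rfloor$, which multiplies the number of runs by $1+4/(T^2-1)$.
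\end{theor}

\begin{theor}\label{T3}
Let $T\ge3$, $p=T-1$ and
$$
\Lambda(n)=n\log_pn+\tfrac12\,n\log_p\log_pn.
$$
There is a constant $C=C(T)$ such that the following holds for all $n\ge p$.\\
$(\mathbf{i})$ Every read-forward pattern with $n$ initial runs has volume at least $\Lambda(n)-Cn$.\\
$(\mathbf{ii})$ Some read-forward pattern with $n$ initial runs has volume at most $\Lambda(n)+Cn$.
\end{theor}

Statement $(\mathbf{ii})$ of Theorem \ref{T3} is Zave's result, and we include a short proof. By statement $(\mathbf{i})$, his polyphase merge is optimal up to $O(n)$ among all read-forward patterns.

\section{Merge patterns and continuants}

We write $w\preceq v$ if $s_j(w)\le s_j(v)$ for all $j$. By \eqref{sums}, every $D_k$ preserves this relation. For a sequence of positive integers $k_1,k_2,\ldots$ put
$$
r_i=T-k_i-k_{i+1}.
$$
The sequence is \emph{admissible} if all $r_i$ are nonnegative. The first lemma is essentially Exercise 25 of \cite[\S5.4.4]{Knuth}.

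\begin{lem}\label{red}
For all $T$ and $q$ there is an admissible optimal sequence.
\end{lem}

\begin{proof}
Suppose that a phase of $\mu$ steps reduces a distribution $w$ to $v$. Let $O$ be its set of output tapes and $k=|O|$, so that $1\le k<T$. Denote by $v(J)$ the number of runs on a set $J$ of tapes. Then $w(O)=v(O)-\mu$, and in particular $\mu\le s_k(v)$.

Let $|J|=j$ and $i=|J\setminus O|$, so that $i\le\min(j,T-k)$. If $i=0$, then $w(J)\le s_k(v)$. If $i\ge1$, then
$$
w(J)\le v(O)-\mu+v(J\setminus O)+i\mu\le(i-1)s_k(v)+s_{k+i}(v).
$$
By \eqref{sums} we get $w\preceq D_kv$. A pattern with fewer than $q$ phases can be extended by copying its final run. Hence, by induction, the initial distribution of any pattern with at most $q$ phases is $\preceq D_{k_q}\cdots D_{k_1}u$ for some $k_1,\ldots,k_q$. So an optimal sequence exists.

The vector $y=D_{k_i}\cdots D_{k_1}u$ has $T-k_i$ nonzero entries. For $k\ge T-k_i$ the nonzero entries of $D_ky$ are $T-k$ copies of $s_T(y)$, so $D_ky\preceq D_{T-k_i}y$. We may therefore replace $k_{i+1}$ by $\min(k_{i+1},T-k_i)$ for $i=1,2,\ldots$ in turn.
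\end{proof}

The \emph{continuant} of an admissible sequence $k_1,\ldots,k_N$ is the number $K=A_N$ defined by $A_1=1$, $A_2=k_2$ and
\begin{equation}\label{rec}
A_{i+1}=k_{i+1}A_i+r_{i-1}A_{i-1}.
\end{equation}
We put $A_0=r_0=0$, so that \eqref{rec} holds for $i=1$ as well.

\begin{lem}\label{maj}
Let $k_1,\ldots,k_{q+1}$ be admissible, with $k_{q+1}=T-k_q$. Then the pattern defined by $k_1,\ldots,k_q$ has at most $K$ initial runs. If $r_{i-1}r_i=0$ for all $i$, it has exactly $K$ initial runs.
\end{lem}

\begin{proof}
Let $y_i=D_{k_i}\cdots D_{k_1}u$, $\tau_i=s_T(y_i)$ and $B_i=s_{k_i}(y_{i-1})$. Then $\tau_0=B_1=1$, and the number of initial runs is $\tau_q=B_{q+1}$. By \eqref{sums},
\begin{align}
\tau_i&=\tau_{i-1}+(T-k_i-1)B_i,\notag\\
B_{i+1}&=s_{k_i+k_{i+1}}(y_{i-1})+(k_{i+1}-1)B_i\le\tau_{i-1}+(k_{i+1}-1)B_i.\label{ineq}
\end{align}
Define $\tau'_i$ and $B'_i$ by the same initial values and by the equalities
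$$
\tau'_i=\tau'_{i-1}+(T-k_i-1)B'_i,\qquad B'_{i+1}=\tau'_{i-1}+(k_{i+1}-1)B'_i.
$$
The coefficients are nonnegative, so $B_i\le B'_i$. Subtraction gives $\tau'_i=B'_{i+1}+r_iB'_i$. It follows that $B'_i$ satisfies \eqref{rec}, that is, $B'_i=A_i$.

Equality holds in \eqref{ineq} when $y_{i-1}$ has at most $k_i+k_{i+1}$ nonzero entries. This is the case if $i=1$, if $r_i=0$, or if $r_{i-1}=0$.
\end{proof}

Put $f(c)=c(T-c)$. A \emph{segment} is a stretch of consecutive terms of the form $c,T-c,c,\ldots$ whose length $L$ is at least $2$. If it begins at position $i\ge2$, we call $r=r_{i-1}$ its \emph{slack}. Its \emph{weight} is
\begin{equation}\label{weight}
(f(c)+r)\,f(c)^{\lfloor L/2\rfloor-1}\,c^{\,L\bmod 2}.
\end{equation}

\begin{lem}\label{prod}
If $k_1,\ldots,k_{q+1}$ is admissible and $k_2,\ldots,k_{q+1}$ is cut into segments, then $K$ is the product of their weights. The pattern defined by $k_1,\ldots,k_q$ has exactly $K$ initial runs.
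\end{lem}

\begin{proof}
If a segment begins at position $i$, then $r_{i-2}=0$. So \eqref{rec} gives $A_i=cA_{i-1}$ and $A_{i+1}=(f(c)+r)A_{i-1}$. At the later positions $j$ of the segment it gives $A_j=k_jA_{j-1}$. The second assertion follows from Lemma \ref{maj}.
\end{proof}

\section{Comparison of continuants}

In this section $T\ge5$ and $N=q+1\ge4$. We put $m=\lfloor T/2\rfloor$ and $P=f(m)$, which is the maximum of $f$ on the integers.

Decreasing $k_1$ preserves admissibility and does not decrease $K$. Among the admissible sequences of length $N$ with $k_1=1$ and with the greatest continuant, take the lexicographically greatest one, and call it \emph{extremal}. Since $K$ increases strictly with $k_N$, the extremal sequence has $r_{N-1}=0$.

Define $C_{N+2}=0$, $C_{N+1}=1$ and $C_i=k_iC_{i+1}+r_{i-1}C_{i+2}$ for $2\le i\le N$. Descending induction on $i$ shows that
\begin{equation}\label{split}
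K=A_iC_{i+1}+r_{i-1}A_{i-1}C_{i+2},\qquad1\le i\le N.
\end{equation}
For $i\ge2$ let $x_i=r_{i-2}A_{i-2}/A_{i-1}$, so that $A_i=(k_i+x_i)A_{i-1}$. We have $x_2=0$. For $i\ge3$ the inequalities $A_{i-1}\ge k_{i-1}A_{i-2}$ and $r_{i-2}\le T-1-k_{i-1}$ give
\begin{equation}\label{x}
x_i\le\frac{T-1}{k_{i-1}}-1.
\end{equation}

\begin{lem}[on unit variations]\label{var}
Suppose that $r_{i-1}>0$ in the extremal sequence. Then
\begin{equation}\label{v1}
T-2k_i-2-x_i<0.
\end{equation}
If in addition $r_i>0$, then $i\le N-2$ and
\begin{equation}\label{v2}
T-2k_i-2-x_i+(k_{i+1}-1)(k_{i+2}-1)<0.
\end{equation}
\end{lem}

\begin{proof}
Since $r_0=r_{N-1}=0$, we have $2\le i\le N-1$. Both replacements below preserve admissibility and increase the sequence lexicographically. Hence they must strictly decrease $K$.

Let $r_i=0$. Then $k_{i+1}=k_{i-1}+r_{i-1}\ge2$, and we replace $(k_i,k_{i+1})$ by $(k_i+1,k_{i+1}-1)$. By \eqref{split}, $K=A_{i+1}C_{i+2}$ both before and after the replacement, and $C_{i+2}$ does not decrease. The factor
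$$
A_{i+1}=\bigl((T-k_i)(k_i+x_i)+r_{i-1}\bigr)A_{i-1}
$$
changes by $(T-2k_i-2-x_i)A_{i-1}$. This proves \eqref{v1}.

Let $r_i>0$. Then $i\le N-2$, and we replace $k_i$ by $k_i+1$. In \eqref{split} the number $A_i$ grows by $A_{i-1}$, the number $C_{i+1}$ drops by $C_{i+3}$, and $r_{i-1}$ drops by $1$. So $K$ changes by
\begin{multline*}
A_{i-1}C_{i+1}-(A_i+A_{i-1})C_{i+3}-A_{i-1}C_{i+2}\\
=A_{i-1}\bigl((k_{i+1}-1)C_{i+2}+(r_i-1-k_i-x_i)C_{i+3}\bigr).
\end{multline*}
As $C_{i+2}\ge k_{i+2}C_{i+3}$, this is at least $A_{i-1}C_{i+3}$ times the left side of \eqref{v2}. This proves \eqref{v2}, which implies \eqref{v1}.
\end{proof}

\begin{lem}\label{noone}
In the extremal sequence $k_i\ge2$ for all $i\ge2$.
\end{lem}

\begin{proof}
Suppose not, and take the least $i\ge2$ with $k_i=1$. By \eqref{x} we have $x_i\le(T-3)/2$. Thus the left side of \eqref{v1} is at least $(T-5)/2\ge0$, and therefore $r_{i-1}=0$.

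This means that $k_{i-1}=T-1$. Then $i\ge3$ and $k_{i-2}=1$, so $i=3$. The sequence begins with $1,T-1,1$, and $K=(T-1)C_4$ by \eqref{split}. After replacing $k_2$ by $2$ the continuant becomes $(T-1)C_4+2(T-3)C_5$. Since $N\ge4$, this is larger, a contradiction.
\end{proof}

\begin{lem}\label{notwo}
In the extremal sequence $r_{i-1}r_i=0$ for all $i$.
\end{lem}

\begin{proof}
Suppose not, and take the least $i$ with $r_{i-1}r_i>0$. Then $r_{i-2}=0$ and $x_i=0$. Write $k=k_i$ and $l=k_{i+1}$. We have $l\ge2$ and $k+l\le T-1$.

If $r_{i+1}=0$, then $(l-1)(k_{i+2}-1)$ is a product of two positive integers with sum $T-2$, so it is at least $T-3$. The left side of \eqref{v2} is then at least $2T-2k-5\ge1$, which is impossible.

So $r_{i+1}>0$, and \eqref{v2} applies at both $i$ and $i+1$. By Lemma \ref{noone} the product in \eqref{v2} is at least $1$ in both cases. At $i$ we obtain $2k\ge T$, and then $x_{i+1}<1$ by \eqref{x}. At $i+1$ we obtain $T-2l<1+x_{i+1}<2$, that is, $2l\ge T-1$. This contradicts $k+l\le T-1$.
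\end{proof}

\begin{lem}[on the block structure]\label{block}
The terms $k_2,\ldots,k_N$ of the extremal sequence have one of the following forms.\\
$(\mathbf{i})$ They form one segment with first term $c$, where $m\le c\le T-2$. If $q$ is odd, then $c\ge T/2$.\\
$(\mathbf{ii})$ $T=2m+1$, and they form two segments of even length, with first terms $m+1$ and $m$ in this order.
\end{lem}

\begin{proof}
By Lemma \ref{noone}, $k_2\le T-k_3\le T-2$, so $r_1>0$. Cut $k_2,\ldots,k_N$ between $k_i$ and $k_{i+1}$ whenever $r_i>0$, and call the pieces \emph{blocks}. By Lemma \ref{notwo} and the equality $r_{N-1}=0$, every block has length at least $2$. Thus the blocks are segments of positive slack. If a block begins at position $i$, then $x_i=0$, and \eqref{v1} gives $k_i\ge m$.

Let two consecutive blocks have first terms $c$ and $c'$. If the earlier block has even length, it ends with $T-c$, so $c'<c$. If it has odd length, it ends with $c$, so $c+c'\le T-1$. This forces $T=2m+1$ and $c=c'=m$.

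\emph{1) If $T=2m+1$, then no block with first term $m$ has odd length.}
Suppose that there are $o\ge1$ such blocks. By the preceding paragraph, the blocks with first term $m$ form a final part of the sequence. Let $L$ be the length of this part and $r\ge1$ the slack of its first block. All its blocks except possibly the last have odd length. So it has at most $o+1$ blocks, and all but the first have slack $1$. By \eqref{weight}, the product of their weights is at most
$$
\Bigl(1+\frac rP\Bigr)\gamma^{\,o}P^{L/2},\qquad\text{where}\quad\gamma=\Bigl(1+\frac1P\Bigr)\frac m{\sqrt P}.
$$
Here $P=m(m+1)\ge3m$. Hence $(1+1/P)^2<1+3/P\le1+1/m$, which says that $\gamma<1$.

If $L$ is even, replace the final part by one segment with first term $m$. Its weight $(1+r/P)P^{L/2}$ is larger than the old product. If $L$ is odd, replace it by one segment with first term $m+1$. This segment has slack $r-1$ and weight
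$$
\Bigl(1+\frac{r-1}P\Bigr)(m+1)P^{(L-1)/2}.
$$
The old product divided by this weight is at most $(1+1/P)\gamma\sqrt P/(m+1)=\gamma^2<1$. In both cases $K$ increases by Lemma \ref{prod}, a contradiction.

It follows, for either parity of $T$, that only the last block can have odd length, and that its first term is then at least $T/2$.

\emph{2) The first terms $c>c'$ of two consecutive blocks satisfy $c+c'\le T$.}
Regard the last two terms $(c,T-c)$ of the earlier block as a separate segment, of slack $r\ge0$, and replace them by $(c',T-c')$. Put $F=f(c')$, $y=c-c'$ and $z=c+c'-T$, so that $f(c)=F-yz$. In the product of the weights, the factor $(F-yz+r)(F+y)$ is replaced by $(F+r+y)F$. The new factor minus the old one equals
$$
y\bigl(z(F+y)-r\bigr).
$$
Since $r<T-1\le F$, this is positive if $z\ge1$. Hence $z\le0$.

Together with $c>c'\ge m$, this gives $T=2m+1$, $c=m+1$ and $c'=m$. So there are at most two blocks, and if there are two, both have even length.
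\end{proof}

\section{Lemmas on the depth of runs}

In this section $T\ge3$ and $p=T-1$. All constants depend only on $T$.

Let $z_1\ldots z_L$ be an arbitrary word whose letters are tapes. A token rests on one of the tapes. At time $a=1,\ldots,L$, if it is on $z_a$, it \emph{jumps} to one of the other $p$ tapes, chosen uniformly at random. Otherwise it stays where it is.

The \emph{round} starting at a time $a<L$ is the shortest interval $(a,a']$ in which all $T$ letters occur. If there is no such interval, we put $a'=L$ and call the round \emph{incomplete}. Let $z=z_{a'}$ for a complete round, and let $z$ be a missing letter for an incomplete one. A jump from another tape lands on $z$ with probability $1/p$, and the token cannot leave $z$ before time $a'$. So the number $J$ of jumps in the round satisfies $\Pr(J\ge s+2)\le(1-1/p)^s$ for $s\ge0$. Therefore, for every word and every starting tape,
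\begin{equation}\label{eta}
\E e^{\varepsilon J}\le1+\eta,\qquad\text{where }\eta=\eta(\varepsilon)\to0\text{ as }\varepsilon\to+0.
\end{equation}

Fix an integer $d\ge0$ and put
$$
h_a(x,k)=\E\,e^{-\varepsilon|k+S-d|},
$$
where $S$ is the number of jumps made after time $a$ by a token which is on $x$ at time $a$. Then $h_{a-1}(x,k)=h_a(x,k)$ for $x\ne z_a$, and
\begin{equation}\label{harm}
h_{a-1}(z_a,k)=\frac1p\sum_{y\ne z_a}h_a(y,k+1).
\end{equation}
Changing $k$ by $1$ changes $h_a(x,k)$ by a factor between $e^{-\varepsilon}$ and $e^\varepsilon$.

\begin{lem}\label{harnack}
If $\varepsilon=\varepsilon(T)>0$ is small enough, then for every word and all $a,x,y,k$
$$
h_a(y,k+1)\le\frac p{p-1}\,h_a(x,k).
$$
\end{lem}

\begin{proof}
Let $\omega=1/(2p)$. It suffices to prove that $h_a(y,k)\le(1+\omega)h_a(x,k)$, because $e^\varepsilon(1+\omega)\le p/(p-1)$ for small $\varepsilon$. This is clear for $a=L$, and we use descending induction.

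Let $(a,a']$ be a round and $b=\min_xh_{a'}(x,k)$. Put $g(x)=\E\,h_{a'}(X,k)$, where $X$ is the position at time $a'$ of a token which is on $x$ at time $a$. Then $g(x)\ge b$. The induction hypothesis and \eqref{eta} give
$$
|h_a(x,k)-g(x)|\le(1+\omega)\eta b\le2\eta b.
$$
If the round is complete, then for every $x$ the token is on $z_{a'}$ at time $a'-1$ with probability at least $1/p$. Indeed, it either starts there or jumps at least once before time $a'$. So the laws of $X$ for the different starting tapes have a common part of mass $1/p$, and
$$
|g(y)-g(x)|\le(1-1/p)\,\omega b.
$$
For an incomplete round this also holds, since $g$ is constant. Thus
$$
\frac{h_a(y,k)}{h_a(x,k)}-1\le\frac{(1-1/p)\,\omega+4\eta}{1-2\eta},
$$
which is at most $\omega$ when $\eta$ is small.
\end{proof}

We fix such an $\varepsilon$, with $\eta\le1$.

\begin{lem}\label{local}
For every word and every tape $x$ we have $h_0(x,0)=O\bigl((d+1)^{-1/2}\bigr)$.
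\end{lem}

\begin{proof}
Split the word into $R$ consecutive complete rounds and at most one incomplete round. Let $S$ be the total number of jumps. Fix $\varphi\in[-\pi,\pi]$, and multiply the probability of each trajectory by $e^{\mathrm i\varphi}$ for every jump. The law of the token then becomes a complex measure on the tapes, whose total variation does not increase with time.

Consider two consecutive complete rounds and a token which is on a tape $x$ at their start. Its first jump takes place at a fixed time in the first round. Let $y$ be the first letter different from $x$ to occur after this time; it occurs within the two rounds. Choose a tape $z\ne x,y$. Just after this occurrence of $y$, both trajectories $x\to z$ and $x\to y\to z$ are on $z$. Each has probability at least $p^{-2}$, and their numbers of jumps differ by one. So the total variation is at most
$$
1-p^{-2}\bigl(2-|1+e^{\mathrm i\varphi}|\bigr)\le\exp\Bigl(-\frac{\varphi^2}{5p^2}\Bigr).
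$$
By linearity, every pair of complete rounds reduces the total variation by this factor. Hence $|\E e^{\mathrm i\varphi S}|\le\exp(-\lfloor R/2\rfloor\varphi^2/(5p^2))$. Fourier inversion gives $\Pr(S=s)=O((R+1)^{-1/2})$ uniformly in $s$. Summing with the weights $e^{-\varepsilon|s-d|}$, we obtain $h_0(x,0)=O((R+1)^{-1/2})$. This proves the lemma when $R+1\ge\varepsilon d$.

If $R+1<\varepsilon d$, we apply \eqref{eta} to each round and get
$$
h_0(x,0)\le e^{-\varepsilon d}\,\E e^{\varepsilon S}\le e^{-\varepsilon d}\,2^{R+1}\le(2/e)^{\varepsilon d},
$$
which is also sufficient.
\end{proof}

The runs of a merge pattern form a tree. The root is the final run, the children of a run are the runs merged into it, and the leaves are the initial runs. The volume is the sum of the depths of the leaves.

\begin{lem}[main lemma on the depth]\label{depth}
A read-forward pattern has $O\bigl(p^d(d+1)^{-1/2}\bigr)$ initial runs of depth $d$.
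\end{lem}

\begin{proof}
Throughout the proof we perform the pattern backward in time. A step now \emph{splits} a run: it removes the run from the output tape and puts one child on each input tape. The read-forward condition implies the following.

\smallskip
$(*)$ \emph{If a tape is the output of a step and an input of a later step, then it is empty at some moment between them.}
\smallskip

Call a step \emph{full} if it has $p$ inputs. Divide the sequence of full steps into \emph{epochs}: two successive full steps belong to the same epoch if they have the same output and this tape is not used as an input between them. Let $z_1\ldots z_L$ be the outputs of the epochs in order, and let $h$ be the function attached to this word. The \emph{clock} of a step is the number of epochs that begin at or before it.

Let $\rho$ be a run of depth $k$ on a tape $x$. Let $a_0$ be the clock of the step that puts it there, with $a_0=0$ for the root. Let $a$ be the clock of the step that splits it, with $a=L$ for a leaf. Put
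$$
H(\rho)=h_{a_0}(x,k).
$$

We claim that $z_b\ne x$ for $a_0<b<a$. Indeed, suppose that $z_b=x$. Epoch $b$ begins after $\rho$ is put on $x$. If $z_{b+1}\ne x$, then $x$ is an input of the first step of epoch $b+1$. If $z_{b+1}=x$, then $x$ is used as an input between the two epochs. In both cases $x$ is used first as an output and then as an input while $\rho$ lies on it, contrary to $(*)$. This leaves two cases.

1) $a>a_0$ and $z_a=x$. By the claim and \eqref{harm},
$$
H(\rho)=h_{a-1}(x,k)=\frac1p\sum_{y\ne x}h_a(y,k+1).
$$

2) Otherwise $H(\rho)=h_a(x,k)$. In this case $\rho$ is not split by a full step. Such a step would belong to epoch $a$, so that $z_a=x$. Moreover this epoch would begin after $\rho$ is put on $x$, because $x$ is not used as an input during the epoch. This would be case 1). So $\rho$ has at most $p-1$ children.

A child $\rho'$ of $\rho$ on a tape $y$ has $H(\rho')=h_a(y,k+1)$. Using Lemma \ref{harnack} in case 2), we find that in both cases
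$$
H(\rho)\ge\frac1p\sum_{\rho'}H(\rho'),
$$
where the sum is over the children of $\rho$. Since $h_L(y,k)=e^{-\varepsilon|k-d|}$, a leaf of depth $d$ has $H\ge e^{-\varepsilon}$ in both cases. So the number of such leaves is at most $e^\varepsilon p^dH(\text{root})$, and it remains to apply Lemma \ref{local}.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $T\ge5$ and $q\ge3$. By Lemmas \ref{red} and \ref{maj}, $M(T,q)$ does not exceed the continuant of the extremal sequence. By Lemma \ref{prod}, the continuant of every sequence with $k_1=1$ of a form listed in Lemma \ref{block} is attained by a pattern. So $M(T,q)$ is the largest of these continuants. The first segment, with first term $c$, has slack $T-1-c$.

For $q=2t+1$ there is only one segment. Its weight is
\begin{equation}\label{g}
W_t(c)=(f(c)+T-1-c)\,f(c)^{t-1}c,\qquad T/2\le c\le T-2.
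\end{equation}
This proves $(\mathbf{i})$.

For $q=2t$ a single segment with $c\ge m$ has weight
$$
(f(c)+T-1-c)f(c)^{t-1}\le(P+T-1-m)P^{t-1},
$$
with equality for $c=m$. If $T=2m$, this is the value in $(\mathbf{ii})$. If $T=2m+1$, the form with two segments gives $(P+m-1)(P+1)P^{t-2}$, which exceeds $(P+m)P^{t-1}$ by $(m-1)P^{t-2}>0$. This proves $(\mathbf{ii})$.

Let $T=4$. After the first operator every vector has a zero last entry, which we omit. For $a\ge b\ge c$ we have
$$
D_1(a,b,c)=(a+b,a+c,a),\qquad D_2(a,b,c)=(a+b+c,a+b,0),
$$
and $D_3(a,b,c)\preceq D_2(a,b,c)$. Consider the following table.
$$
\begin{array}{c|l}
q&\\\hline
1&(1,1,1)\\
2&(3,2,0)\\
3&(5,3,3),\ (5,5,0)\\
4&(8,8,5),\ (11,8,0),\ (10,10,0)\\
5&(21,16,0),\ (19,11,11),\ (20,20,0)\\
6&(41,30,0),\ (40,40,0)\\
7&(80,80,0)
\end{array}
$$
We have $D_ku\preceq D_1u=(1,1,1)$ for all $k$. Each later row consists of images under $D_1$ and $D_2$ of vectors in the previous row, and every such image is $\preceq$ some vector of the row. Finally, $D_1(a,a,0)\preceq D_2(a,a,0)=(2a,2a,0)$. Together with Lemma \ref{red} this gives $(\mathbf{iii})$.
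\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For the sequence \eqref{karp} the terms $k_2,\ldots,k_{q+1}$ form one segment with $c=\lceil T/2\rceil$. If $T=4$, its weight is $5\cdot2^{q-2}$, and this equals $M(4,q)$ because $q\ge6$. Let $T\ge5$.

Suppose that $q=2t+1$. Then $t-1\ge m$. For $T/2\le c\le T-3$ we have $f(c)\ge f(c+1)+1$ and $f(c+1)\le P\le mc$. Therefore
$$
\Bigl(\frac{f(c)}{f(c+1)}\Bigr)^{t-1}\ge1+\frac m{f(c+1)}\ge\frac{c+1}c.
$$
The first factor in \eqref{g} also decreases, so $W_t(c+1)<W_t(c)$. The maximum is attained at $c=\lceil T/2\rceil$, as required.

Suppose that $q=2t$. If $T=2m$, the weight of the segment is the value in Theorem \ref{T1}$(\mathbf{ii})$. If $T=2m+1$, the weight is $(P+m-1)P^{t-1}$. After $k_q$ is replaced by $m$, the terms $(k_q,k_{q+1})=(m,m+1)$ form a second segment, of slack $1$. The number of runs becomes $(P+m-1)(P+1)P^{t-2}=M(T,q)$. The ratio of the two values is $1+1/P=1+4/(T^2-1)$.
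\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
$(\mathbf{i})$ By Lemma \ref{depth}, the number of initial runs of depth at most $d$ is at most $C_1p^d(d+1)^{-1/2}$ for some $C_1=C_1(T)$. Let $d_0=\lfloor\Lambda(n)/n\rfloor$. The volume is the sum over $d\ge0$ of the numbers of initial runs of depth greater than $d$. So it is at least
$$
\sum_{d=0}^{d_0-1}\Bigl(n-\frac{C_1p^d}{\sqrt{d+1}}\Bigr)=nd_0-O\Bigl(\frac{p^{d_0}}{\sqrt{d_0+1}}\Bigr).
$$
Since $p^{d_0}\le n\sqrt{\log_pn}$ and $d_0+1\ge\log_pn$, this is at least $\Lambda(n)-O(n)$.

$(\mathbf{ii})$ We describe the polyphase merge with $L$ phases backward in time. Number the tapes modulo $T$ and put the root on tape $1$. In phase $a=1,\ldots,L$ split all runs on tape $a$ by full steps. This is a read-forward pattern. The children of a run split in phase $a$ are due to be split in phases $a+1,\ldots,a+p$, and those due after phase $L$ are initial runs. Thus distinct sequences $(\xi_1,\ldots,\xi_d)\in\{1,\ldots,p\}^d$ with sum $L$ give distinct initial runs of depth $d$.

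By Chebyshev's inequality, for each $d\ge1$ some value $L$ is the sum of at least $c_0p^d/\sqrt d$ such sequences, where $c_0=c_0(T)>0$. Take the least $d$ for which this bound is at least $n$. Then $d\le\Lambda(n)/n+O(1)$. Keep $n$ initial runs of depth $d$. Delete the other initial runs and all steps that are left without inputs. Every tape is still empty at the start of each phase in which it is written, so the new pattern is read-forward. Its volume is $nd\le\Lambda(n)+O(n)$.
\end{proof}

\end{document}
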